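\documentclass[11pt]{article}

\usepackage[margin = 1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\eps}{\varepsilon}

\title{On the Earth--Moon problem for graphs with no large independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \textit{thickness} of a graph is the least number of planar graphs whose union it is. Ringel's Earth--Moon problem asks for the largest chromatic number of a graph of thickness $t$. For $t \geq 3$, the complete graph $K_{6t-2}$ and Euler's formula show that the answer lies between $6t-2$ and $6t$. We prove that for large $t$, the lower bound is the truth for graphs with at most $t^{1.001}$ vertices. Consequently, the largest chromatic number of a graph of thickness at most $t$ and independence number at most $t^{0.001}/6$ is exactly $6t-2$. No argument that only counts edges in subgraphs can give this result. The problem for graphs of unrestricted order is not resolved here.
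\end{abstract}

\section{Introduction}

The \textit{thickness} of a graph $G$ is the least $t$ such that $E(G)$ can be partitioned into the edge sets of $t$ planar graphs, called \textit{layers}. We write $\chi(G)$, $\omega(G)$, and $\alpha(G)$ for the chromatic, clique, and independence numbers of $G$. A graph is \textit{$k$-critical} if it is not $(k-1)$-colorable but all of its proper subgraphs are. By the Four Color Theorem, the largest chromatic number among graphs of thickness one is attained by a complete graph. This paper concerns the analogous statement for large thickness.

\subsection{The Earth--Moon problem}

Let $f(t)$ be the maximum of $\chi(G)$ over graphs $G$ of thickness at most $t$. In 1959, Ringel~\cite{R59} asked for the value of $f(2)$. The question for general $t$ is discussed in~\cite{JT95, JR00, DW18}. Euler's formula shows that a graph of thickness at most $t$ with $n\geq 3$ vertices has at most $t(3n-6)$ edges, so $f(t)\leq 6t$. Beineke and Harary~\cite{BH65}, Alekseev and Gon\v{c}akov~\cite{AG76}, and Vasak~\cite{V76} determined that $K_n$ has thickness $\lfloor (n+7)/6\rfloor$ unless $n\in\{9,10\}$. Thus, for $t \geq 3$,
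\begin{equation}\label{classical}
  6t-2\leq f(t)\leq 6t.
\end{equation}
To our knowledge, no improvement of~\eqref{classical} has been published.

For $t=2$, complete graphs are not extremal. The largest one of thickness two is $K_8$, whereas Sulanke (see~\cite{G80}) found a $9$-chromatic example on eleven vertices. One may therefore suspect that for larger $t$ some graph with few vertices does better than $K_{6t-2}$. Our main result is that for large $t$ this does not happen.

\begin{thm}\label{main thm}
  The following holds for all sufficiently large $t$. If $G$ is a graph of thickness at most $t$ with at most $t^{1.001}$ vertices, then $\chi(G)\leq 6t-2$.
\end{thm}

The bound $6t-2$ is attained by $K_{6t-2}$. The exponent $1.001$ is chosen for convenience. However, our proof does need an upper bound on the order, so it falls short of determining $f(t)$. We expect that the restriction is unnecessary.

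\begin{conj}\label{main conj}
  If $t$ is sufficiently large, then $f(t) = 6t-2$.
\end{conj}

\subsection{Independence number and inflations}

Much of the search for highly chromatic graphs of small thickness has focused on graphs with small independence number. Sulanke's graph has independence number two. Another standard source of candidates is \textit{inflations}, which are obtained from a graph $H$ by replacing each vertex with a clique and each edge with a complete bipartite graph; see~\cite{BGS08, ABG10, G18}. The result closest to ours is due to Szeider~\cite{S26}, who recently proved that graphs of thickness two and independence number two are $9$-colorable. For large thickness, we determine the exact answer even when the independence number grows polynomially with $t$.

\begin{cor}\label{independence cor}
  The following holds for all sufficiently large $t$. The maximum chromatic number of a graph $G$ of thickness at most $t$ with $\alpha(G)\leq t^{0.001}/6$ is exactly $6t-2$. In particular, if $H$ has at most $t^{0.001}/6$ vertices, then every inflation of $H$ of thickness at most $t$ is $(6t-2)$-colorable.
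\end{cor}

\subsection{Density of critical graphs}

Upper bounds of Heawood type are usually proved by comparing Euler's formula with a lower bound on the number of edges in a critical graph, such as the bound of Kostochka and Yancey~\cite{KY14}. This approach cannot prove Theorem~\ref{main thm}. Indeed, apply Haj\'os' construction~\cite{H61} to two copies of $K_{6t-1}$: delete an edge $xy$ from one and an edge $x'y'$ from the other, identify $x$ with $x'$, and add the edge $yy'$. The resulting graph is $(6t-1)$-critical, it has $12t-3$ vertices, and each of its subgraphs with $n\geq 3$ vertices has at most $t(3n-6)$ edges. We must therefore use the way in which the layers are embedded.

We do use a density theorem to obtain the rough structure of a counterexample. For a vertex $v$, let $d(v)$ be its degree and let $\omega(v)$ be the largest size of a clique that contains it. The following is the special case of a theorem of Kelly and Postle~\cite[Theorem 2.1]{KP23} in which every list is $\{1,\dots,q\}$.

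\begin{thm}[Kelly and Postle~\cite{KP23}]\label{density thm}
  There is a constant $\eps>0$ such that for all sufficiently large $q$, every $(q+1)$-critical graph $G$ satisfies
  \begin{equation*}
    2\eps\sum_{v\in V(G)}\big(d(v)+1-\omega(v)\big) < \sum_{v\in V(G)}\big(d(v)+1-q+\eps\log^{10}q\big).
  \end{equation*}
\end{thm}

\section{Overview of the proof}\label{overview section}

\subsection{Cores, identifications, and extreme cores}

Let $q=6t-2$, and consider a minimal counterexample $G$. In Section~\ref{core section}, we show that all but a few vertices of $G$ lie in a small number of disjoint cliques of size almost $q$, which we call \textit{cores}. We then color the cores one at a time with Hall's Theorem. Coloring near-cliques by means of matchings is a familiar technique (see, for example, Reed~\cite{R98}). Here it succeeds unless some core lies in a set of $q+1$ vertices that is almost a clique.

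Two vertices of such a set must receive the same color, so we identify them. Identifications can create new sets of this kind, and they need not preserve thickness. Section~\ref{history section} shows that the process can nevertheless be controlled. The reason is that $K_{q+1}$ exceeds Euler's bound by only one edge, so each of these sets induces a triangulation in almost every layer, and this triangulation separates the identified vertices.

In Section~\ref{final section}, we choose a core that does not separate the other cores in many layers. We show that one particular identification resolves this core regardless of what happens elsewhere, and that this identification can be made while keeping every layer planar. Minimality then gives a coloring of $G$.

\subsection{Setup}

Until the end of the proof of Theorem~\ref{main thm}, we assume that $t$ is sufficiently large and that $G$ is a counterexample with the fewest vertices and, subject to that, the fewest edges. Thus $G$ is $(q+1)$-critical, and its minimum degree is at least $q$. We fix planar graphs $G_1,\dots,G_t$ on $V(G)$ whose edge sets partition $E(G)$. Since $3t=(q+2)/2$, we have
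\begin{equation}\label{euler}
  t(3q-3)=\binom{q+1}{2}-1 \qquad\text{and}\qquad t\cdot 3q=\binom{q+2}{2}-3t.
\end{equation}
The first identity implies that $\omega(G)\leq q$. We let
\begin{equation*}
  m=t^{0.01},\qquad \ell=t^{0.6},\qquad\text{and}\qquad g=2m\ell,
\end{equation*}
and we note that $m^3g=o(t^{0.7})$.

A \textit{triangulation} is a planar graph with $n\geq 4$ vertices and $3n-6$ edges. When we contract edges, we discard loops and parallel edges. We need the following standard facts.

\begin{prop}\label{triangulation prop}
  Let $H$ be a planar graph, let $T$ be an induced subgraph of $H$ that is a triangulation, let $Z$ be an independent set in $T$, and let $Y=V(T)\setminus Z$. Then $H[Y]$ is connected, and each vertex of $Z$ has at least three neighbors in $Y$. Moreover, every component $B$ of $H-Y$ satisfies the following.
  \begin{enumerate}[(a)]
  \item $B$ contains at most one vertex of $Z$.
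  \item If $B$ contains $z\in Z$, then every vertex of $Y$ with a neighbor in $B$ is adjacent to $z$, and every vertex of $B-z$ has at most two neighbors in $Y$.
  \item If $B$ contains no vertex of $Z$, then the vertices of $Y$ with a neighbor in $B$ are pairwise adjacent.
  \end{enumerate}
\end{prop}
\begin{proof}
  The neighbors in $T$ of a vertex of $Z$ form the vertex set of a cycle in $H[Y]$, which implies the first two assertions. Each component of $H-V(T)$ lies in a face of $T$, so its neighbors lie in a triangle of $T$. This gives (c), and since $Z$ is independent, it also gives (a). In (b), each component of $B-z$ is a component of $H-V(T)$ whose triangle contains $z$.
\end{proof}

\section{Coloring a graph with no crowded core}\label{core section}

In this section we find the cores and identify the only obstruction to coloring them.

\subsection{Finding the cores}

\begin{lemma}\label{core lemma}
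  There is a partition of $V(G)$ into a set $S$ with $|S|\leq m$ and at most $m$ cliques such that each of these cliques $Y$ satisfies the following.
  \begin{enumerate}[(a)]
  \item $q-m\leq |Y|\leq q$.
  \item At most $mq$ edges have exactly one end in $Y$.
  \item Each vertex of $Y$ has at most $q/2$ neighbors outside $Y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $n=|V(G)|$ and $\lambda=t^{0.002}$. By Euler's formula, $\sum_v(d(v)-q)<2n\leq\lambda q$, and each term of this sum is nonnegative. Since $n\leq t^{1.001}$, Theorem~\ref{density thm} now gives $\sum_v(q+1-\omega(v))\leq\lambda q$. Call a clique \textit{large} if it has at least $q-\lambda^2$ vertices. Then at most $q/\lambda$ vertices lie in no large clique. Also, the number of edges leaving a large clique $K$ is
  \begin{equation}\label{leaving}
    \sum_{v\in K}(d(v)-q)+|K|(q+1-|K|)\leq 2\lambda^2q.
  \end{equation}

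  Let $\mathcal K$ be a maximal family of large cliques in which any two share at most $q/2$ vertices. If $K,K'\in\mathcal K$ are distinct, then $|K'\setminus K|\geq q/3$, so $|K\cap K'|\leq 6\lambda^2$ by~\eqref{leaving}. Hence $|\mathcal K|\leq\lambda$, as otherwise $\lceil\lambda\rceil$ cliques of $\mathcal K$ would cover at least $\lambda q/2>n$ vertices.

  Let $U=\bigcup\mathcal K$. By~\eqref{leaving}, at most $4\lambda^3$ vertices outside $U$ have at least $q/2$ neighbors in $U$. By the maximality of $\mathcal K$, these include all vertices outside $U$ that lie in a large clique. Thus $|V(G)\setminus U|\leq q/\lambda+4\lambda^3<q/2$. Since $G$ has minimum degree at least $q$, every vertex outside $U$ has at least $q/2$ neighbors in $U$. Therefore $|V(G)\setminus U|\leq 4\lambda^3$.

  For each $K\in\mathcal K$, let $Y_K$ be the set of vertices of $K$ with at most $q/4$ neighbors outside $K$. The sets $Y_K$ are disjoint, because a vertex in two cliques of $\mathcal K$ has at least $q/3$ neighbors outside each. By~\eqref{leaving}, $|K\setminus Y_K|\leq 8\lambda^2$. It follows that $|Y_K|\geq q-9\lambda^2$, that at most $10\lambda^2q$ edges leave $Y_K$, and that (c) holds. At most $12\lambda^3\leq m$ vertices lie in no $Y_K$, and we let $S$ consist of these vertices.
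\end{proof}

We fix such a partition, and we call its cliques \textit{cores}.

\subsection{Crowded cores}

\begin{define}\label{crowded def}
  Let $Y$ be a core, and let $r(Y)=q+1-|Y|$.
  \begin{itemize}
  \item A set $K\subseteq V(G)\setminus Y$ is \textit{close} to $Y$ if all but at most $\ell$ vertices of $Y$ have a neighbor in $K$.
  \item A vertex $v$ is a \textit{satellite} of $Y$ if $\{v\}$ is close to $Y$.
  \item $Y$ is \textit{crowded} in a partition of $V(G)$ if at least $r(Y)$ classes of the partition are close to $Y$.
  \end{itemize}
\end{define}

Note that $1\leq r(Y)\leq m+1$. By Lemma~\ref{core lemma}(c), every satellite is in $S$.

\begin{lemma}\label{crowded lemma}
  If $\mathcal P$ is a partition of $V(G)$ into independent sets and at most $2m$ vertices lie in classes of size at least two, then some core is crowded in $\mathcal P$.
\end{lemma}
\begin{proof}
  Suppose not. We obtain a contradiction by finding a $q$-coloring of $G$. Let $U$ consist of $S$, the vertices in classes of size at least two, and the vertices of cores that have more than $\sqrt q$ neighbors outside their core. Then $U$ is a union of classes, and $|U|\leq 3m+m^2\sqrt q<q$. Give distinct colors to the classes contained in $U$.

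  We extend this coloring to one core at a time. Let $Y$ be the next core, and let $Y'=Y\setminus U$. Note that $|Y\cap U|\leq 2m+m\sqrt q$. A color is \textit{available} at $v\in Y'$ if no neighbor of $v$ has it yet. Each $v\in Y'$ has at least $q-|Y\cap U|-\sqrt q\geq|Y'|-\sqrt q$ available colors. If the coloring does not extend to $Y'$, then by Hall's Theorem there is a set $Z\subseteq Y'$ such that fewer than $|Z|$ colors are available at some vertex of $Z$. In particular, $|Z|>|Y'|-\sqrt q$.

  Let $c$ be a color that is available at no vertex of $Z$ and does not appear on $Y\cap U$. At most $m$ vertices outside $U$ have color $c$, and each has at most $\sqrt q$ neighbors in $Y$. Therefore $c$ is the color of a class in $U$ that is disjoint from $Y$, and the number of vertices of $Y$ with no neighbor in this class is at most $|Y\cap U|+\sqrt q+m\sqrt q\leq\ell$. This class is close to $Y$. Since $Y$ is not crowded, there are at most $q-|Y|$ such colors $c$. Hence at least $q-(q-|Y|)-|Y\cap U|=|Y'|$ colors are available at some vertex of $Z$, a contradiction.
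\end{proof}

\section{Identifying vertices}\label{history section}

The main result of this section is Lemma~\ref{history lemma}, which describes a core that becomes crowded after a sequence of identifications. We record the identifications as partitions, so that $G$ and its layers do not change.

\begin{define}\label{history def}
  A \textit{history} is a sequence $\mathcal P_0,\dots,\mathcal P_s$ of partitions of $V(G)$ into independent sets, where $\mathcal P_0$ is the partition into singletons and each $\mathcal P_h$ with $h \geq 1$ is obtained from $\mathcal P_{h-1}$ by the following \textit{step}. Choose a core $Y$ that is crowded in $\mathcal P_{h-1}$, and unite two classes, each of which is either close to $Y$ or a single vertex of $Y$. We say that the step \textit{uses} $Y$. A core is \textit{crowded after} the history if it is crowded in $\mathcal P_s$.
\end{define}

\begin{lemma}\label{history lemma}
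  Every history has at most $m$ steps, and at most $2m$ vertices lie in classes of size at least two in its last partition. Moreover, if a core $Y$ is crowded after a history and $r=r(Y)$, then the following hold.
  \begin{enumerate}[(a)]
  \item No step of the history uses $Y$, every vertex of $Y$ forms a class by itself, and exactly $r$ classes $K_1,\dots,K_r$ are close to $Y$.
  \item For all but at most $t^{0.7}$ indices $i$, each $K_a$ contains exactly one vertex $z_{a,i}$ with a neighbor in $Y$ in $G_i$. For these indices, the set $Z_i=\{z_{1,i},\dots,z_{r,i}\}$ is independent in $G_i$ and contains every satellite of $Y$, and $G_i[Y\cup Z_i]$ is a triangulation.
  \end{enumerate}
\end{lemma}

The rest of this section is devoted to proving Lemma~\ref{history lemma}.

\subsection{Clusters and ports}

We associate with a history a family of disjoint vertex sets, called \textit{clusters}. At the start, the clusters are the sets $\{v\}$ with $v\in S$. A step that uses $Y$ replaces the clusters containing the classes close to $Y$ with a single cluster, namely their union together with $Y$. A \textit{port} is a vertex that is in $S$ or in a class of size at least two. For a cluster $W$, let
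\begin{equation*}
  p(W)=\sum_{i=1}^t\big(c(G_i[W])-1\big),
\end{equation*}
where $c(\cdot)$ denotes the number of components. We will show that a history with $s$ steps has the following properties.
\begin{enumerate}[(H1)]
\item The steps use distinct cores. A used core contains at most one port, and an unused core contains none. Each class is either a single vertex that is not a port, or a set of ports within one cluster. No step unites two classes that were in a common cluster before it.
\item The sum of $p(W)$ over all clusters $W$ is at most $sg$.
\item There is a set of at most $6smg$ \textit{bad} indices such that the following holds for every other index $i$ and every step. If the step uses $Y$, then $G_i[Y]$ is connected, and if the step puts two ports in a common cluster for the first time, then every path between them in $G_i$ contains a vertex of $Y$ that is not a port.
\end{enumerate}

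By (H1), we have $s\leq m$ and there are at most $2m$ ports. Moreover, a class that is close to a core consists of ports. Property (H3) has the following consequence.
\begin{enumerate}
\item[$(*)$] Suppose $i$ is not bad, $X$ is a subset of a core $Y$, and $G_i[X]$ is connected. If two ports in a common cluster both have a neighbor in $X$ in $G_i$, then they were first put in a common cluster by a step that uses $Y$.
\end{enumerate}

We also need a way to count edges. Let $Y$ be a core, and let $K_1,\dots,K_k$ be disjoint sets of ports that are close to $Y$, where $k\leq m+2$. A \textit{selection} for these sets consists of all edges inside $Y$ and, for each $a$ and each $v\in Y$ with a neighbor in $K_a$, one edge from $v$ to $K_a$. The size of a selection is at least
\begin{equation}\label{selection size}
  \binom{|Y|}{2}+k(|Y|-\ell)\geq\binom{|Y|+k}{2}-g.
\end{equation}
The selected edges span at most $q+2m$ vertices, so every layer contains at most $3q+6m$ of them.

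\subsection{Proof of Lemma~\ref{history lemma}}

\begin{proof}[Proof of Lemma~\ref{history lemma}]
  We prove (H1)--(H3), (a), and (b) together by induction on the number of steps. Properties (H1)--(H3) are trivial when there are no steps. So consider a history satisfying (H1)--(H3), assume that (a) holds for all shorter histories, and let $Y$ be crowded after it. We prove (a) and (b), and then we show that a further step using $Y$ preserves (H1)--(H3). Note that there are at most $6m^2g$ bad indices.

  \medskip\noindent\textbf{The core $Y$ is unused.}
  Suppose that some step uses $Y$, and let $K_1,\dots,K_r$ be the classes that were close to $Y$ just before that step. The step united one of them either with another or with a vertex of $Y$. Hence at most $r-1$ of the classes that are now close to $Y$ contain one of $K_1,\dots,K_r$. Since $Y$ is crowded, some class $K_0$ is close to $Y$ and disjoint from $K_1,\dots,K_r$.

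  By (H1), two vertices in a common class were first put in a common cluster by the step that first put them in a common class. For two vertices in $K_a$ with $a\geq 1$, this step precedes the step using $Y$. For two vertices in $K_0$, it is also not the step using $Y$, because the class created by that step contains some $K_a$ with $a\geq 1$. Thus, if $i$ is not bad, then by $(*)$ with $X=Y$, each of $K_0,\dots,K_r$ has at most one vertex with a neighbor in $Y$ in $G_i$.

  Take a selection for $K_0,\dots,K_r$. If $i$ is not bad, then the selected edges of $G_i$ span at most $q+2$ vertices, so there are at most $3q$ of them. The selection therefore has size at most $t\cdot 3q+36m^3g$. This contradicts~\eqref{euler} and~\eqref{selection size}. Hence $Y$ is unused, and by (H1) its vertices are singleton classes.

  \medskip\noindent\textbf{Exactly $r$ classes are close to $Y$, and they lie in distinct clusters.}
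  Take $k\in\{r,r+1\}$ classes that are close to $Y$ and a selection for them. Suppose that these classes lie in $u$ clusters. By (H2) and (H3), all but at most $7m^2g$ indices $i$ are not bad and are such that every cluster is connected in $G_i$. For such an $i$, contract each of the $u$ clusters in $G_i$ to a vertex. By $(*)$, each vertex of $Y$ is adjacent in $G_i$ to at most one port of each cluster, so the selected edges of $G_i$ remain distinct. Hence there are at most $3(|Y|+u)-6$ of them.

  If $k=r+1$, then the selection has size at most $t\cdot 3q+O(m^3g)$. If $k=r$ and $u<r$, then it has size at most $t(3q-3)-3t+O(m^3g)$. Both cases contradict~\eqref{euler} and~\eqref{selection size}. This proves (a). From now on, let $K_1,\dots,K_r$ be the classes close to $Y$, and let $W_1,\dots,W_r$ be the distinct clusters containing them.

  \medskip\noindent\textbf{Almost every layer is tight.}
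  Let $W=Y\cup W_1\cup\dots\cup W_r$. Let $H_i$ be the planar graph obtained from $G_i[W]$ by contracting each component of each $G_i[W_a]$ to a vertex. Say that $H_i$ has $q+1+a_i$ vertices and $1+b_i$ components. Then
  \begin{equation*}
    \sum_i a_i=\sum_{a=1}^rp(W_a)\leq mg\qquad\text{and}\qquad\sum_i b_i=p(W).
  \end{equation*}
  Fix a selection for $K_1,\dots,K_r$, and let $e_i$ be the number of selected edges in $G_i$. These edges remain distinct in $H_i$, so $e_i\leq 3q-3+3a_i$. By~\eqref{euler} and~\eqref{selection size}, $\sum_ie_i\geq t(3q-3)-g$. Therefore
  \begin{equation}\label{slack}
    \sum_i(3q-3+3a_i-e_i)\leq g+3\sum_ia_i\leq 4mg<q.
  \end{equation}
  In particular, $e_i\geq 2$ for every $i$. Choosing one vertex in each component of $H_i$ and identifying these vertices thus gives a planar graph with $q+1+a_i-b_i\geq 3$ vertices. Hence $e_i\leq 3q-3+3a_i-3b_i$. Summing over $i$, we obtain
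  \begin{equation}\label{component growth}
    p(W)\leq\sum_{a=1}^rp(W_a)+g.
  \end{equation}

  Call an index $i$ \textit{tight} if it is not bad, $a_i=0$, and $e_i=3q-3$. By~\eqref{slack}, at most $5mg$ indices are neither bad nor tight. If $i$ is tight, then $H_i$ is a triangulation in which every edge comes from a selected edge. In particular, the $r$ contracted vertices are independent in $H_i$, so $G_i[Y]$ is connected by Proposition~\ref{triangulation prop}. By $(*)$ with $X=Y$, exactly one vertex $z_{a,i}$ of $K_a$ has a neighbor in $Y$ in $G_i$. It follows that $G_i[Y\cup Z_i]$ is isomorphic to $H_i$ and that $Z_i$ is independent in $G_i$.

  For (b), it remains to consider the satellites. Each satellite $v$ of $Y$ lies in a class that is close to $Y$, say $K_a$. Repeat the argument above with a selection that uses an edge incident with $v$ whenever possible. At most $\ell$ of its edges are incident with $K_a\setminus\{v\}$, so $v$ has a neighbor in $Y$ in all but at most $7m^2g+\ell$ layers. There are at most $m$ satellites, and $(m+1)(7m^2g+\ell)\leq t^{0.7}$. This proves (b).

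  \medskip\noindent\textbf{A step using $Y$ preserves (H1)--(H3).}
  Since $Y$ is a clique, the step unites either two of the classes $K_a$, or one class $K_a$ and one vertex $y\in Y$. The new cluster is $W$. Thus (H1) is preserved, and by~\eqref{component growth}, so is (H2). For (H3), we declare bad every index that is not tight. If the step involves a vertex $y\in Y$, then we also declare bad the at most $r$ indices of layers that contain a selected edge from $y$ to some $K_a$. This adds at most $5mg+r\leq 6mg$ bad indices.

  Let $i$ be an index that is still not bad. We have seen that $G_i[Y]$ is connected. Contract each $W_a$ in $G_i$ to a vertex. The result is a planar graph that contains the triangulation $H_i$ as an induced subgraph. The contracted vertices, together with $y$ if it exists, form an independent set in $H_i$. By Proposition~\ref{triangulation prop}(a), every path between two vertices of this set contains a vertex of $Y$ other than $y$. Two ports that are put in a common cluster for the first time by this step correspond to two different vertices of this set, so (H3) holds.
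\end{proof}

\section{Putting it all together}\label{final section}

In this section we prove Theorem~\ref{main thm} and derive Corollary~\ref{independence cor}.

\subsection{Histories guided by a coloring}

By Lemmas~\ref{crowded lemma} and~\ref{history lemma}, some core is crowded after every history, and histories have bounded length. Hence we reach a contradiction whenever we can describe a rule that always supplies another step. We obtain such rules from colorings of smaller graphs.

Let $X\subseteq V(G)$, and let $\psi$ be a $q$-coloring of $G-X$. Call a class \textit{guided} if it is disjoint from $X$ and monochromatic under $\psi$. Suppose that a core $Y$ disjoint from $X$ is crowded after a history, and that all classes close to $Y$ are guided. By Lemma~\ref{history lemma}(a), these classes and the vertices of $Y$ form $q+1$ guided classes, so two of them have the same color. Uniting these two is a step, and the new class is guided. We call such a step a \textit{$\psi$-step}.

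\begin{lemma}\label{every core}
  Every core is crowded after some history.
\end{lemma}
\begin{proof}
  Suppose that a core $Y$ is never crowded. Let $v\in Y$, and let $\psi$ be a $q$-coloring of $G-v$. The class $\{v\}$ is close to no core, so we can take $\psi$-steps indefinitely, a contradiction.
\end{proof}

A vertex is \textit{private} to a core $Y$ if it is in $Y$ or is a satellite of $Y$, and it is neither in nor a satellite of any other core. By Lemma~\ref{core lemma}(c), every vertex of $Y$ is private to $Y$. In any history, a vertex that is private to $Y$ remains a singleton class until some step uses $Y$.

\begin{lemma}\label{non-edge lemma}
  Let $x$ and $y$ be distinct non-adjacent vertices that are private to a core $Y$. For all but at most $t^{0.7}$ indices $i$, one of $x$ and $y$ has a neighbor in $G_i$ that lies in a core other than $Y$.
\end{lemma}
\begin{proof}
  Suppose not, and let $\psi$ be a $q$-coloring of $G-\{x,y\}$. We build a history as follows. If $Y$ is crowded, then it is unused, so $x$ and $y$ are singleton classes, and we unite them. Otherwise some other core $Y'$ is crowded. Neither $\{x\}$ nor $\{y\}$ is close to $Y'$. If $\{x,y\}$ is a class, then it is not close to $Y'$ either, by our supposition and Lemma~\ref{history lemma}(b). All other classes are guided, so we can take a $\psi$-step using $Y'$. This rule always supplies another step, a contradiction.
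\end{proof}

\subsection{An extreme core}

For each core, fix a history after which it is crowded. Call an index \textit{regular} if it satisfies Lemma~\ref{history lemma}(b) for all of these cores and their fixed histories. There are at least $t-mt^{0.7}\geq t/2$ regular indices. If $i$ is regular, then every core is connected in $G_i$, and every satellite of a core has a neighbor in that core in $G_i$.

For a regular index $i$, we say a core $Y$ is \textit{extreme} in $G_i$ if at most one component of $G_i-Y$ both contains another core and has a neighbor in $Y$. Some core is extreme in $G_i$. To see this, contract every core to a vertex, choose a component containing a contracted vertex, and take a minimal tree containing all of the contracted vertices in that component. Any vertex of degree at most one in this tree corresponds to an extreme core.

Therefore there is a core $Y$ and a set $L$ of regular indices with
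\begin{equation*}
  |L|\geq \frac{t}{2m}=\frac{t^{0.99}}{2}
\end{equation*}
such that $Y$ is extreme in $G_i$ for each $i\in L$. We fix $Y$ and $L$. For $i\in L$, let $O_i$ be the component of $G_i-Y$ that contains another core and has a neighbor in $Y$, and let $O_i$ be empty if there is no such component. Let $r=r(Y)$, and let $K_a$, $z_{a,i}$, and $Z_i$ be as in Lemma~\ref{history lemma} for the fixed history of $Y$.

Call a vertex \textit{foreign} if it is in or is a satellite of some core other than $Y$. We make two observations.
\begin{enumerate}[(F1)]
\item If $i\in L$ and a foreign vertex has a neighbor in $Y$ in $G_i$, then it lies in $O_i$.
\item In a history that does not use $Y$, each class that is close to $Y$ either consists of foreign vertices or is a single satellite that is private to $Y$.
\end{enumerate}
The first holds because $i$ is regular. For the second, if $v$ lies in a class of size at least two, then the first step involving $v$ shows that $v$ is foreign.

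Let $Q$ be the set of vertices that are private to $Y$. By (F1) and Proposition~\ref{triangulation prop}(a), at most one of the classes $K_a$ consists of foreign vertices. Every satellite of $Y$ lies in some $K_a$. So by (F2), we may assume that one of the following holds.
\begin{itemize}
\item \textit{Case 1.} We have $Q=Y\cup K_1\cup\dots\cup K_r$ and $|Q|=q+1$.
\item \textit{Case 2.} We have $Q=Y\cup K_2\cup\dots\cup K_r$ and $|Q|=q$, and $K_1$ consists of foreign vertices.
\end{itemize}

\begin{lemma}\label{reference lemma}
  There is a clique $C\subseteq Q$ of size $q$ and a vertex $z\notin C$ with the following property. Whenever $Y$ is crowded after a history, the class containing $z$ is disjoint from $C$, and it is either close to $Y$ or a single vertex of $Y$.
\end{lemma}
\begin{proof}
  For each $v\in Q$, define a set $L(v)\subseteq L$ as follows. If $v$ is a satellite, then $i\in L(v)$ if $v\in V(O_i)$. If $v\in Y$, then $i\in L(v)$ if $O_i$ contains no vertex of $Z_i$ and $v$ has a neighbor in $O_i$ in $G_i$. Recall that $Z_i$ contains every satellite of $Y$ and that every edge of $G$ lies in just one layer. Hence, by Proposition~\ref{triangulation prop}(a) and (c),
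  \begin{equation}\label{almost disjoint}
    |L(u)\cap L(v)|\leq 1\quad\text{for all distinct }u,v\in Q.
  \end{equation}

  Suppose that $i\in L\setminus L(v)$ and that $v\in Q$ has a neighbor in another core in $G_i$. This core is contained in $O_i$, so $v\in Y$ and $O_i$ contains a vertex of $Z_i$. By Proposition~\ref{triangulation prop}(b), $v$ is adjacent to that vertex in $G_i$. Since $|K_1\cup\dots\cup K_r|\leq 2m$, this happens for at most $2m$ indices $i$. Therefore Lemma~\ref{non-edge lemma} gives
  \begin{equation}\label{non-edges cover}
    |L\setminus(L(u)\cup L(v))|\leq t^{0.7}+4m\quad\text{for all distinct non-adjacent }u,v\in Q.
  \end{equation}

  First consider Case 1, and choose $z\in Q$ with $|L(z)|$ maximum. Since $\omega(G)\leq q$, the set $Q$ is not a clique, so $|L(z)|\geq|L|/3$ by~\eqref{non-edges cover}. If two vertices of $Q\setminus\{z\}$ were non-adjacent, then~\eqref{almost disjoint} and~\eqref{non-edges cover} would give $|L(z)|\leq t^{0.7}+4m+2<|L|/3$. Hence $C=Q\setminus\{z\}$ is a clique. Whenever $Y$ is crowded, it is unused, so the private vertex $z$ is a singleton class. Thus $C$ and $z$ are as required.

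  Now consider Case 2. By (F1), $z_{1,i}\in V(O_i)$ for every $i\in L$. So $L(v)=\varnothing$ for every $v\in Q$, and $C=Q$ is a clique by~\eqref{non-edges cover}. Since $|K_1|\leq 2m$, some $z\in K_1$ equals $z_{1,i}$ for at least $|L|/(2m)>t^{0.7}$ indices $i\in L$.

  Consider any history after which $Y$ is crowded. The vertices of $Q$ are singleton classes, and $r-1$ of them are satellites. By Lemma~\ref{history lemma}(a), exactly one other class $K'$ is close to $Y$, and by (F2), it consists of foreign vertices. We claim that $z\in K'$. Choose $i\in L$ such that $z_{1,i}=z$ and such that Lemma~\ref{history lemma}(b) holds for $i$ and this history. By Proposition~\ref{triangulation prop}, some $z'\in K'$ has at least three neighbors in $Y$ in $G_i$. By (F1), $z'\in V(O_i)$. But by Proposition~\ref{triangulation prop}(b), applied to $G_i[Y\cup Z_i]$, every vertex of $O_i$ other than $z$ has at most two neighbors in $Y$ in $G_i$. Thus $z'=z$, as claimed.
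\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main thm}]
  Let $C$ and $z$ be as in Lemma~\ref{reference lemma}. For each $i\in\{1,\dots,t\}$, let $B_i$ be the component of $G_i-C$ that contains $z$, and let $N_i$ be the set of vertices of $C$ that have a neighbor in $B_i$ in $G_i$. Contracting $B_i$ in $G_i[C\cup V(B_i)]$ gives a planar graph on $q+1$ vertices, so $|E(G_i[C])|+|N_i|\leq 3q-3$. Summing over $i$ and using~\eqref{euler}, we obtain
  \begin{equation*}
    \sum_{i=1}^t|N_i|\leq\binom{q+1}{2}-1-\binom{q}{2}=q-1.
  \end{equation*}
  Hence some $y\in C$ lies in no $N_i$. Let $X=C\setminus\{y\}$. For every $i$, the vertices $y$ and $z$ lie in different components of $G_i-X$. Identifying $y$ and $z$ in $G-X$ therefore gives a loopless graph of thickness at most $t$ with fewer vertices than $G$. By the choice of $G$, there is a $q$-coloring $\psi$ of $G-X$ with $\psi(y)=\psi(z)$.

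  We now build a history in which each vertex of $X$ remains a singleton class and all other classes are guided. Suppose first that $Y$ is crowded. Then $\{y\}$ is a class, and it is either close to $Y$ or a single vertex of $Y$. By Lemma~\ref{reference lemma}, the class containing $z$ is a different class of one of these two kinds. Both are guided and have the same color, so uniting them is a step, and the new class is guided. If $Y$ is not crowded, then some other core $Y'$ is. Since the vertices of $X$ are private to $Y$, none of them is in $Y'$ or is a satellite of $Y'$. So we can take a $\psi$-step using $Y'$.

  This rule always supplies another step, contradicting Lemma~\ref{history lemma}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{independence cor}]
  The graph $K_{6t-2}$ has thickness $t$ and independence number one, which gives the lower bound. Now let $G$ have thickness at most $t$ and $\alpha(G)\leq t^{0.001}/6$, and suppose that $\chi(G)\geq 6t-1$. Then $G$ has an induced subgraph with chromatic number exactly $6t-1$. This subgraph has at most $(6t-1)\alpha(G)\leq t^{1.001}$ vertices, contradicting Theorem~\ref{main thm}. Finally, every inflation of a graph $H$ has independence number at most $|V(H)|$.
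\end{proof}

The bound on $|V(G)|$ serves only to ensure that there are few cores and few exceptional vertices and edges. This allows us to give the exceptional vertices distinct colors in Lemma~\ref{crowded lemma}, to bound the number of bad layers in Lemma~\ref{history lemma}, and to find a core that is extreme in many layers. An attempt to prove Conjecture~\ref{main conj} along these lines would need a replacement for each of these steps.

\end{document}
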